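\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,url}

\def\Spec{{\rm Spec}}
\def\Bl{{\rm Bl}}
\def\Fit{{\rm Fit}}
\def\Tor{{\rm Tor}}
\def\colim{{\rm colim}}
\def\id{{\rm id}}
\def\calD{{\mathcal D}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calK{{\mathcal K}}
\def\calN{{\mathcal N}}
\def\calO{{\mathcal O}}
\def\oU{{\overline U}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{Pr\"ufer pairs and Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pr\"ufer pairs, algebraic spaces, Fitting ideals.}

\begin{abstract}
Temkin and Tyomkin characterized Pr\"ufer pairs of algebraic spaces by eight equivalent conditions. We give a short proof of their theorem in its full generality. It rests on the fact that a finitely generated ideal on an \'etale chart divides the pullback of a suitable Fitting ideal on the space itself. This allows us to treat all algebraic spaces at once and to arrange the eight conditions in a single cycle.
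\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Pr\"ufer pairs, which Temkin and Tyomkin introduced in \cite{TT} for the needs of relative birational geometry. Such a pair consists of an algebraic space $X$ and a suitable dense subset $U$ such that $X$ cannot be modified without modifying $U$. Their main theorem \cite[Theorem~4.1.11]{TT} expresses this property in terms of local rings, flatness, immersions, blow ups and ideals.

The chief difficulty is to pass from global information to local information. One knows that certain ideals on $X$ are invertible, and one needs the same for ideals on an \'etale chart, which usually do not descend to $X$. The proof in \cite{TT}, the only one we know of, deals successively with local schemes, schemes and algebraic spaces. At the last stage it uses Chevalley's theorem and \'etale neighborhoods to shrink $X$ and enlarge $U$ until an ideal does descend. It also requires a separate study of \'etale extensions of semivaluation rings, based on Zariski's main theorem and extension of valuations. Further ingredients are Ferrand pushouts, a description of pro-open immersions of finite type obtained by approximating morphisms, and a representability criterion of Raynaud.

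In the present paper we do not descend ideals at all. A factor of an invertible ideal is invertible, so it is enough that an ideal $J$ on a chart $g\colon\Spec(A)\to X$ should \emph{divide} an ideal coming from $X$. Now $A/J$ is a direct summand of $g^*g_*(A/J)$, and the zeroth Fitting ideal turns direct sums into products. This gives the required divisibility in a few lines, see Proposition~\ref{normprop}. The remaining implications are proved directly, and none of the tools listed above is needed. In particular, \'etale-locality of the Pr\"ufer property is a consequence of the proof rather than a step in it. Besides textbook facts, we use only that quasi-coherent modules are filtered colimits of finitely presented ones \cite[Theorem~A]{Ryd15}. This general result is an input of \cite{TT} too. No result of \cite{TT} is assumed.

Several ideas come from earlier work. Proposition~\ref{normprop} imitates the classical norm of an ideal in a finite extension of Dedekind domains, which is the Fitting ideal of the quotient. The closest constructions we know belong to the theory of flattening. Rydh dominates a blow up of an \'etale cover by a sequence of blow ups of the base, arguing by induction on strata \cite[\S1.3]{Ryd25}. McQuillan uses a compactification to construct a global center, the fitted flatifier, whose ideal locally has the desired local center as a factor \cite{McQ}. We have not seen the direct summand argument elsewhere. The local algebra, that is, \S\ref{semisec} and the manipulation of ideals in \S\ref{localsec}, is known in various forms; see \cite[\S4.2]{TT}, \cite{Tem}, \cite[Ch.~I]{KZ}, \cite[\S1.9]{Abb}, \cite[Ch.~0, \S8.7]{FK} and \cite{Gui}. The use of the diagonal in \S\ref{monosec} follows \cite[Lemma~4.1.13 and Theorem~3.2.5]{TT}. The argument in \S\ref{opensec} is an easy instance of the principle that flatness propagates finite presentation from a dense open subset, cf.\ \cite[\S3.4]{RG}.

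\subsection{The structure of the paper}
Section~\ref{prelimsec} contains the definitions, the list of results we quote, and four elementary lemmas. In Section~\ref{pairsec} we state the theorem and settle its easy parts in \S\ref{mainsec}, and then complete the proof in \S\ref{proofsec}.

\section{Preliminaries}\label{prelimsec}

\subsection{Algebraic spaces}

\subsubsection{Conventions}\label{convsec}
Algebraic spaces are assumed to be quasi-separated, and ideals and modules on them are assumed to be quasi-coherent. We write qcqs for quasi-compact and quasi-separated. A set of points is \emph{generizing} if it is stable under generalization. Throughout the paper, $X$ is a qcqs algebraic space and $U\subseteq|X|$ is a quasi-compact generizing subset.

An \emph{$X$-ring} is a ring $C$ together with a morphism $\Spec(C)\to X$. This morphism is automatically quasi-compact and separated. We write $U_C$ for the preimage of $U$ in $\Spec(C)$, and $\calI C$ for the ideal of $C$ generated by an ideal $\calI\subseteq\calO_X$.

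A \emph{local chart} of $X$ is a morphism $T=\Spec(\calO_{X',x'})\to X$, where $X'$ is a scheme \'etale over $X$ and $x'\in X'$. A local chart is flat. Its diagonal $T=T\times_{X'}T\to T\times_XT$ is an open immersion, being a base change of $X'\to X'\times_XX'$.

\subsubsection{Quoted results}\label{factsec}
We rely on the following facts.

(i) \emph{Every module on a qcqs algebraic space is a filtered colimit of finitely presented modules} \cite[Theorem~A]{Ryd15}. Taking images, one sees that every ideal is a filtered union of finitely generated ideals.

(ii) \emph{Direct image along a qcqs morphism preserves quasi-coherence and commutes with flat base change} \cite[Tag:073K]{stacks}.

(iii) \emph{The zeroth Fitting ideal $\Fit(N)$ of a finitely presented $A$-module $N$ is finitely generated and commutes with base change. One has $\Fit(A/J)=J$ and $\Fit(N\oplus N')=\Fit(N)\Fit(N')$} \cite[Tag:07ZA]{stacks}. Recall that $\Fit(N)$ is generated by the $n\times n$ minors of any matrix $A^m\to A^n$ with cokernel $N$. By the base change property, it is defined for finitely presented modules on algebraic spaces as well.

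(iv) \emph{A quasi-compact flat surjective monomorphism is an isomorphism} \cite[Tag:0B8C]{stacks}. This is fpqc descent, as the base change of a monomorphism along itself is an isomorphism.

(v) \emph{An \'etale monomorphism is an open immersion} \cite[Tag:05W5]{stacks}.

(vi) \emph{If $C$ is a finitely presented $A$-algebra and $C_p$ is \'etale over $A_p$ for a prime $p\subset A$, then $C_h$ is \'etale over $A$ for some $h\in A\setminus p$} \cite[Proposition~17.7.8]{ega}.

\subsubsection{Pro-open immersions}\label{prosec}
A morphism $i\colon Z\to Y$ is a \emph{pro-open immersion} if its image is generizing and every morphism to $Y$ with image in $i(|Z|)$ has a unique lifting to $Z$. In this case both $Z$ and its image are called a \emph{pro-open subspace} of $Y$. Open immersions are pro-open, and pro-open immersions are monomorphisms. We will use one immediate consequence of the definition.
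\begin{itemize}
\item[($*$)] \emph{If $T$ is a local scheme and $T\to Y$ takes the closed point into $i(|Z|)$, then $Z\times_YT=T$.}
\end{itemize}
Indeed, all of $T$ is mapped into the generizing set $i(|Z|)$, so $T\to Y$ factors through the monomorphism $i$.

\subsection{Admissibility}

\subsubsection{$U$-trivial ideals}
An ideal on $X$, or in an $X$-ring, is \emph{$U$-trivial} if its zero locus has no point over $U$. Let $\Phi$ denote the set of finitely generated $U$-trivial ideals of $\calO_X$. It contains $\calO_X$ and is closed under products. Hence the subspaces $X_\calI:=X\setminus V(\calI)$ with $\calI\in\Phi$ form a filtered family of quasi-compact open neighborhoods of $U$.

\begin{lem}\label{ideallem}
(i) $U=\bigcap_{\calI\in\Phi}|X_\calI|$.

(ii) Every $U$-trivial ideal $J$ of an $X$-ring $C$ contains $\calI C$ for some $\calI\in\Phi$.
\end{lem}
\begin{proof}
(i) If $x\notin U$ then the closure $Z$ of $x$ is disjoint from $U$. Write the ideal of the reduced subspace $Z$ as a filtered union of finitely generated ideals $\calI$. The open sets $X\setminus V(\calI)$ miss $x$ and cover the quasi-compact set $U$, so one of them contains $U$.

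(ii) Suppose not. The ideals $\calI C$ are finitely generated, so Zorn's lemma gives an ideal $q\supseteq J$ which is maximal among those containing none of them. It is prime: if $q+aC\supseteq\calI C$ and $q+bC\supseteq\calJ C$, then $q+abC\supseteq\calI\calJ C$, and so $ab\notin q$. By (i) we have $q\in U_C$, contrary to the $U$-triviality of $J$.
\end{proof}

\subsubsection{$U$-admissible morphisms}
A generizing subset of a qcqs space $Y$ is \emph{schematically dense} if $\calO_Y\to j_*\calO_V$ is injective for each quasi-compact open subspace $j\colon V\hookrightarrow Y$ containing it. A morphism $f\colon Y\to X$ is \emph{$U$-admissible} if $Y$ is qcqs and $f^{-1}(U)$ is schematically dense in $Y$.

\begin{lem}\label{admlem}
A morphism $f\colon Y\to X$ with qcqs source is $U$-admissible if and only if the map $C\to\prod_{q\in U_C}C_q$ is injective for every flat morphism $\Spec(C)\to Y$.
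\end{lem}
\begin{proof}
The condition is sufficient, as one sees by applying it to \'etale morphisms. Conversely, let $f$ be $U$-admissible and let $c$ lie in the kernel. The annihilator of $c$ is $U$-trivial, so it contains some $\calI C$ with $\calI\in\Phi$ by Lemma~\ref{ideallem}(ii). Thus $c$ vanishes over $X_\calI$. The quasi-compact open subspace $f^{-1}(X_\calI)$ is schematically dense in $Y$, and by \S\ref{factsec}(ii) so is its preimage in $\Spec(C)$. Hence $c=0$.
\end{proof}

\subsubsection{Modifications}
Suppose that $U$ is schematically dense in $X$. A \emph{$U$-quasi-modification} is a separated $U$-admissible morphism of finite type $Y\to X$ that restricts to an open immersion over some open neighborhood of $U$. A \emph{$U$-modification} is a proper $U$-admissible morphism that restricts to an isomorphism over such a neighborhood. A \emph{$U$-admissible blow up} is a morphism $\Bl_\calI(X)\to X$ with $\calI\in\Phi$.

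\subsection{Semivaluation rings}\label{semisec}

\subsubsection{Divisibility}
Let $B$ be a local ring and $A\subseteq B$ a subring. The pair $(B,A)$ is a \emph{semivaluation ring} if $A$ consists of the elements whose residues lie in a given valuation ring of the residue field of $B$. Let us call two elements of a ring \emph{comparable} if one of them divides the other.

\begin{lem}\label{semilem}
Let $p$ be a prime ideal of a ring $A$ and $S=A\setminus p$. Then $(A_p,A)$ is a semivaluation ring if and only if each $s\in S$ is a non-zero-divisor comparable with all elements of $A$. In this case $p\subset sA$ for all $s\in S$.
\end{lem}
\begin{proof}
Both conditions include the injectivity of $A\to A_p$. Suppose that $A$ is the preimage of a valuation ring $R$ of $k(p)$, and let $a\in A$, $s\in S$. Either the residue of $a/s$ lies in $R$, or it is non-zero and its inverse lies in $R$. Accordingly, $a/s\in A$ or $s/a\in A$.

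Conversely, assume comparability. An element of $p$ cannot divide $s\in S$, so $p\subset sA$. Therefore $pA_p\subset A$, and $A$ is the preimage of $A/p\subseteq k(p)$. Any two non-zero elements of $A/p$ are comparable, so it is a valuation ring of $k(p)$.
\end{proof}

\subsubsection{Flat modules}
The next lemma extends the flatness of torsion-free modules over a valuation ring.

\begin{lem}\label{flatlem}
Let $(A_p,A)$ be a semivaluation ring and $M$ an $A$-module. If $M\to M_p$ is injective and $M_p$ is $A_p$-flat, then $M$ is $A$-flat.
\end{lem}
\begin{proof}
Set $S=A\setminus p$. We claim that $\Tor_1^A(N,M)=0$ whenever $N_p=0$. The vanishing is preserved by extensions and filtered colimits, so we may take $N=A/J$, where $J$ meets $S$. An element of $J$ lies either in $S$ or in $p$, so by Lemma~\ref{semilem} the ideal $J$ is the union of the chain of ideals $sA$ with $s\in J\cap S$. Thus we may take $N=A/sA$, and the claim holds because $s$ acts injectively on $A$ and on $M$.

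Now let $I\subseteq A$ be any ideal and consider the maps
$$I\otimes_AM\longrightarrow I_p\otimes_AM=I_p\otimes_{A_p}M_p\longrightarrow M_p.$$
The first is injective by the claim for $N=I_p/I$, and the second by the flatness of $M_p$. The composition factors through $I\otimes_AM\to M$, so the latter map is injective.
\end{proof}

\section{Pr\"ufer pairs}\label{pairsec}

\subsection{Formulation of the main result}\label{mainsec}

\subsubsection{The eight conditions}
Here is the theorem of Temkin and Tyomkin, with the conditions numbered as in \cite[Theorem~4.1.11]{TT}. Condition (6) is the definition of a \emph{Pr\"ufer pair} $(X,U)$.

\begin{theor}\label{mainth}
Let $U$ be a quasi-compact, generizing and schematically dense subset of a qcqs algebraic space $X$. Then conditions (1)--(8) are equivalent.
\begin{enumerate}
\item Some scheme $X'$ with a surjective \'etale morphism to $X$ has the following property: for each $x'\in X'$, the generalizations of $x'$ lying over $U$ have a unique minimal member $u'$, and $(\calO_{X',u'},\calO_{X',x'})$ is a semivaluation ring.
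\item Every scheme $X'$ \'etale over $X$ has the property described in (1).
\item For a $U$-admissible morphism $f\colon Y\to X$, flatness is equivalent to flatness at the points of $f^{-1}(U)$.
\item A separated quasi-compact $U$-admissible morphism $f\colon Y\to X$ is a pro-open immersion as soon as its base change to some pro-open subspace $\oU$ containing $U$ is one.
\item All $U$-quasi-modifications of $X$ are open immersions.
\item All $U$-modifications of $X$ are isomorphisms.
\item All $U$-admissible blow ups of $X$ are isomorphisms.
\item All finitely generated $U$-trivial ideals of $\calO_X$ are invertible.
\end{enumerate}
Moreover, they imply that $U$ is a pro-open subspace which is affine over $X$.
\end{theor}

\subsubsection{First implications}
We will prove that each condition implies the next one, except that the cycle closes as $(8)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$. Since $U$ is schematically dense, Lemma~\ref{admlem} applies to $\id_X$. It yields:
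\begin{itemize}
\item[($**$)] \emph{A function on a flat $X$-scheme is zero if its germs at all points over $U$ are zero.}
\end{itemize}

The implication $(2)\Rightarrow(1)$ is trivial. For $(5)\Rightarrow(6)$, note that under (5) a $U$-modification is the inclusion of an open and closed subspace containing $U$, and such a subspace equals $X$ by $(**)$.

For $(6)\Rightarrow(7)$ we check that $\Bl_\calI(X)\to X$ is a $U$-modification when $\calI\in\Phi$. It is proper and is an isomorphism over $X_\calI$. If $\Spec(C)$ is flat over $\Bl_\calI(X)$ and $c\in C$ has zero germs over $U$, then $c$ vanishes over $X_\calI$ by $(**)$. Since $\calI C$ is invertible, $c=0$. So the blow up is $U$-admissible by Lemma~\ref{admlem}. The implication $(7)\Rightarrow(8)$ holds because $\calI$ becomes invertible on $\Bl_\calI(X)$.

The last assertion of the theorem follows from (8). Indeed, each $X_\calI$ with $\calI\in\Phi$ is then the complement of a Cartier divisor, hence is affine over $X$. So the filtered limit $\lim_{\calI\in\Phi}X_\calI$ exists and is affine over $X$. By Lemma~\ref{ideallem}(i), it represents the functor of morphisms to $X$ with image in $U$.

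\subsection{Proofs}\label{proofsec}
It remains to establish $(8)\Rightarrow(2)$ and $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$.

\subsubsection{Norms of ideals}
The following proposition is the key step. It assumes none of the conditions (1)--(8), and by \S\ref{convsec} it applies to every local chart.

\begin{prop}\label{normprop}
Let $g\colon T=\Spec(A)\to X$ be a flat morphism whose diagonal is an open immersion, and let $J\subseteq A$ be a finitely generated $U$-trivial ideal. Then $JJ'=\calI A$ for some $\calI\in\Phi$ and some ideal $J'\subseteq A$.
\end{prop}
\begin{proof}
View $M=A/J$ as a module on $T$, and let $\pi_1,\pi_2\colon T\times_XT\to T$ be the projections. Since $g$ is quasi-compact, separated and flat, $g^*g_*M=\pi_{1*}\pi_2^*M$ by \S\ref{factsec}(ii). The diagonal is open and closed in $T\times_XT$, and its contribution to $\pi_{1*}\pi_2^*M$ is $M$. We obtain a split injection $M\to g^*g_*M$.

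Write $g_*M=\colim_\alpha\calN_\alpha$ with finitely presented $\calN_\alpha$, as in \S\ref{factsec}(i). Since $M$ is a finitely presented $A$-module, the injection lifts to a map $M\to g^*\calN_\alpha$ for some $\alpha$, and this map is again a split injection.

By Lemma~\ref{ideallem}(ii) there is $\calK\in\Phi$ with $\calK A\subseteq J$. The module $\calN=\calN_\alpha/\calK\calN_\alpha$ is finitely presented and vanishes on $X_\calK$, so $\calI:=\Fit(\calN)$ belongs to $\Phi$. Reduction modulo $\calK A$ does not change $M$, so $g^*\calN\cong A/J\oplus N'$ for a finitely presented $A$-module $N'$. By \S\ref{factsec}(iii),
\[\calI A=\Fit(g^*\calN)=J\cdot\Fit(N').\qedhere\]
\end{proof}

\begin{rem}
If $g$ is a finite \'etale Galois covering then one can take $\calN=g_*M$, and $\calI A$ is the product of the conjugates of $J$. In general $\calI$ depends on choices, which is harmless because only the divisibility is used.
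\end{rem}

\subsubsection{Local rings: $(8)\Rightarrow(2)$}\label{localsec}
Let $A=\calO_{X',x'}$, so that $U_A$ is the set of generalizations of $x'$ lying over $U$. Let $J\subseteq A$ be a finitely generated $U$-trivial ideal, and write $JJ'=\calI A$ as in Proposition~\ref{normprop}. By (8) and flatness, $\calI A=tA$ for a non-zero-divisor $t$. Hence $J$ is invertible, with inverse $t^{-1}J'$. As $A$ is local, $J$ is free of rank one, and Nakayama's lemma gives:
\begin{itemize}
\item[($\dagger$)] \emph{If $a_1,\dots,a_n\in A$ generate a $U$-trivial ideal, then some $a_i$ generates this ideal and is a non-zero-divisor.}
\end{itemize}

Let $p\subseteq A$ be the union of the primes in $U_A$. Its complement $S$ is the multiplicative set of those $s$ for which $sA$ is $U$-trivial. Applying $(\dagger)$ to the ideals $sA$ and $sA+aA$, we see that each $s\in S$ is a non-zero-divisor comparable with every $a\in A$. In particular, $0\in p$.

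Clearly $Ap\subseteq p$. If $a,b\in p$ and $a+b\in S$, then $aA+bA$ is $U$-trivial and $(\dagger)$ puts $a$ or $b$ in $S$, which is absurd. So $p$ is an ideal, and it is prime because $S$ is multiplicative. By Lemma~\ref{semilem}, $(A_p,A)$ is a semivaluation ring.

Finally, by $(\dagger)$ each ideal $\calI A$ with $\calI\in\Phi$ is generated by an element of $S$. Hence $p\in U_A$ by Lemma~\ref{ideallem}(i). Since $p$ contains all the primes of $U_A$, it is the required point $u'$.

\subsubsection{Flatness: $(1)\Rightarrow(3)$}
Let $f\colon Y\to X$ be $U$-admissible and flat at the points over $U$, and let $X'$ be as in (1). It suffices to show that $C$ is $A$-flat whenever $A=\calO_{X',x'}$ and $\Spec(C)$ is \'etale over $Y\times_X\Spec(A)$.

Let $p\subset A$ be the prime corresponding to $u'$. By Lemma~\ref{semilem}, a prime not contained in $p$ contains $p$ strictly, so it is not in $U_A$ by the minimality of $u'$. As $U_A$ is generizing, $U_A=\Spec(A_p)$ and $U_C=\Spec(C_p)$. Thus $C_p$ is $A_p$-flat by the assumption on $f$. Since $\Spec(C)$ is flat over $Y$, the map $C\to C_p$ is injective by Lemma~\ref{admlem}. So $C$ is $A$-flat by Lemma~\ref{flatlem}.

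\subsubsection{Monomorphisms: $(3)\Rightarrow(4)$}\label{monosec}
Let $f$ and $\oU$ be as in (4), and let $\calD$ be the ideal of the closed immersion $Y\to Y\times_XY$. Given $x\in U\cap f(|Y|)$, choose a local chart $T\to X$ taking the closed point to $x$. By $(*)$ it lifts to $\oU$. The closed fiber of $Y\times_XT\to T$ is non-empty, so $(*)$ also applies to the pro-open immersion $Y\times_X\oU\to\oU$ and gives $Y\times_XT=T$. Since $T\to X$ is flat, it follows that $f$ is flat at the points over $x$, and that $\calD$ has zero stalks at the points over $x$.

Now $f$ is flat by (3). Hence $Y\times_XY$ is flat over $X$, and applying $(**)$ to an \'etale presentation of it we get $\calD=0$. So $f$ is a quasi-compact flat monomorphism. Its image is generizing by flatness. If $Z\to X$ has image in $f(|Y|)$, then $Y\times_XZ\to Z$ is surjective, hence an isomorphism by \S\ref{factsec}(iv). Therefore $f$ is a pro-open immersion.

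\subsubsection{Quasi-modifications: $(4)\Rightarrow(5)$}\label{opensec}
Let $f\colon Y\to X$ be a $U$-quasi-modification. It is an open immersion over an open subspace $V\supseteq U$, which we may shrink to a quasi-compact one. By (4) with $\oU=V$, the morphism $f$ is a pro-open immersion. In view of \S\ref{factsec}(v), we only have to show that it is \'etale.

Take \'etale morphisms $\Spec(A)\to X$ and $\Spec(C)\to Y\times_X\Spec(A)$, and a prime $p\subset A$ in the image of $\Spec(C)$. It suffices to find $h\in A\setminus p$ such that $C_h$ is \'etale over $A$. The morphism $\Spec(C)\to\Spec(A)$ is \'etale over the preimage of $V$, and $C_p$ is \'etale over $A_p$ by $(*)$.

Write $C=P/K$ with $P=A[t_1,\dots,t_n]$. \'Etale morphisms are locally of finite presentation, so $K$ is of finite type both on $\Spec(P_p)$ and on the quasi-compact open subscheme $\Spec(P)\times_XV$. Choose a finitely generated ideal $K'\subseteq K$ that agrees with $K$ on both, and set $C'=P/K'$. Then $C'$ is finitely presented over $A$ and $C'_p=C_p$. By \S\ref{factsec}(vi), $C'_h$ is \'etale over $A$ for some $h\in A\setminus p$. The kernel of the surjection $C'_h\to C_h$ vanishes over $V$, so it is zero by $(**)$. Thus $C_h=C'_h$ is \'etale over $A$, and Theorem~\ref{mainth} is proved. \qed

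\begin{thebibliography}{Ryd25}

\bibitem[Abb]{Abb}
A.~Abbes, \emph{\'El\'ements de g\'eom\'etrie rigide. Volume I}, Progress in Mathematics, vol.~286, Birkh\"auser, 2010.

\bibitem[EGA]{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[FK]{FK}
K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, EMS Monographs in Mathematics, European Mathematical Society, 2018.

\bibitem[Gui]{Gui}
Q.~Guignard, \emph{A new proof of Raynaud-Gruson's flattening theorem}, arXiv:1801.01188.

\bibitem[KZ]{KZ}
M.~Knebusch and D.~Zhang, \emph{Manis valuations and Pr\"ufer extensions I}, Lecture Notes in Mathematics, vol.~1791, Springer, 2002.

\bibitem[McQ]{McQ}
M.~McQuillan, \emph{Flattening and algebraisation}, arXiv:2412.00998.

\bibitem[RG]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

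\bibitem[Ryd15]{Ryd15}
D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147; arXiv:0904.0227.

\bibitem[Ryd25]{Ryd25}
D.~Rydh, \emph{Functorial flatification of proper morphisms}, arXiv:2501.08394.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tem]{Tem}
M.~Temkin, \emph{Relative Riemann-Zariski spaces}, Israel J. Math. \textbf{185} (2011), 1--42.

\bibitem[TT]{TT}
M.~Temkin and I.~Tyomkin, \emph{Pr\"ufer algebraic spaces}, Math. Z. \textbf{285} (2017), 1283--1318; arXiv:1101.3199.

\end{thebibliography}

\end{document}
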